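\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}

\title{{\bfseries Extensions over a generalized current Lie algebra\\ via complete reducibility}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kodera's formula for the first extension groups between finite-dimensional simple modules over a generalized current Lie algebra.
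It uses only the Chinese remainder theorem, Weyl's complete reducibility theorem and Schur's lemma.
\end{abstract}

\section{Introduction}
Let $\g$ be a finite-dimensional complex semisimple Lie algebra and $A$ a nonzero finitely generated commutative $\CC$-algebra with unit.
Finite-dimensional $\g$-modules are completely reducible, while those over the generalized current Lie algebra $A \otimes \g$ usually are not.
Kodera \cite{K} measured this failure by determining $\Ext^1$ between the simple ones.
His answer is elementary to state, and this suggests the following problem.

\begin{prob}
Derive the groups $\Ext^1$ between finite-dimensional simple $A \otimes \g$-modules directly from complete reducibility for semisimple Lie algebras.
\end{prob}

The proof in \cite{K} follows the method of Chari and Moura \cite{CM} and depends on the finite-dimensionality, the tensor product factorization and the composition factors of Weyl modules.
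The case $A = \CC[t]$ had been treated by Chari and Greenstein \cite{CG} by means of free Lie algebras.

A second method, which goes back to Fialowski and Malikov \cite{FM}, is Lie algebra cohomology.
Neher and Savage \cite{NS} used it to extend the result to equivariant map algebras.
The simplest earlier proof that we know is of this kind and is due to Boe, Drupieski, Macedo and Nakano \cite[Theorem~4.2.1]{BDMN}.
It rests on the Hochschild--Serre spectral sequence and both Whitehead lemmas.
Remarks~\ref{rem:credit} and \ref{rem:compare} explain what we take from these works and what we remove.

Here is the theorem to be proved.
Let $V_\m(\lambda)$ be the simple $\g$-module $V(\lambda)$ of highest weight $\lambda$, with $A \otimes \g$ acting by evaluation at a maximal ideal $\m$.
Any two finite-dimensional simple $A \otimes \g$-modules can be written as
\begin{equation}\label{eq:simple}
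V \simeq \bigotimes_{i=1}^r V_{\m_i}(\lambda_i), \qquad V' \simeq \bigotimes_{i=1}^r V_{\m_i}(\lambda'_i),
\end{equation}
where $\m_1, \ldots, \m_r$ are distinct and zero weights are allowed (Proposition~\ref{prop:simple}).

\begin{thm}[{\cite[Theorem~1.2]{K}}]\label{thm:intro}
Let $V, V'$ be as in \eqref{eq:simple}.
\begin{enumerate}
\item If $\Ext^1(V,V') \neq 0$ then, after renumbering, $\lambda_i = \lambda'_i$ for all $i < r$.

\item Assume that $\lambda_i = \lambda'_i$ for all $i < r$.
In the case $\lambda_r \neq \lambda'_r$ we have
\begin{align*}
\Ext^1(V,V') &\simeq \Ext^1(V_{\m_r}(\lambda_r), V_{\m_r}(\lambda'_r))\\
&\simeq \Hom_\g(\g \otimes V(\lambda_r), V(\lambda'_r)) \otimes \Der(A, A/\m_r),
\end{align*}
and in the case $\lambda_r = \lambda'_r$ we have
\begin{align*}
\Ext^1(V,V') &\simeq \bigoplus_{i=1}^r \Ext^1(V_{\m_i}(\lambda_i), V_{\m_i}(\lambda_i))\\
&\simeq \bigoplus_{i=1}^r \bigl(\Hom_\g(\g \otimes V(\lambda_i), V(\lambda_i)) \otimes \Der(A, A/\m_i)\bigr).
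\end{align*}
\end{enumerate}
\end{thm}

The idea is to split an extension over $r$ copies of $\g$, one for each point, rather than over the constants $1 \otimes \g$.
These copies need not exist in $A \otimes \g$, but they are visible in the quotient $\bigoplus_i (A/\m_i^2) \otimes \g$, which acts on every extension of $V$ by $V'$.
Once the extension is split over them, it is just one equivariant linear map.
All cases of the theorem are then read off from a single formula.
No Weyl modules, no cohomology and no reduction to the case of one point are needed.

Section~2 fixes the notation and reviews the simple modules.
Section~3 contains the proof, followed by a comparison with earlier arguments.


\section{Modules over a generalized current Lie algebra}

\subsection{Semisimple Lie algebras}
All modules are finite-dimensional and all tensor products are over $\CC$.
We use Weyl's theorem \cite[\S 6.3]{H} in the following form: every short exact sequence of finite-dimensional modules over a complex semisimple Lie algebra splits.

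If $M_1, \ldots, M_r$ are $\g$-modules, then $\g^{\oplus r}$ acts on $\bigotimes_j M_j$, the $j$-th summand acting on the $j$-th factor.
As is well known, the simple $\g^{\oplus r}$-modules are the modules $\bigotimes_j V(\lambda_j)$.
Taking invariants in $\bigotimes_j \Hom_\CC(M_j, M'_j)$ one factor at a time gives
\begin{equation}\label{eq:hom}
\Hom_{\g^{\oplus r}}\Bigl(\bigotimes_j M_j, \bigotimes_j M'_j\Bigr) \simeq \bigotimes_j \Hom_\g(M_j, M'_j).
\end{equation}

\subsection{Generalized current Lie algebras}
The bracket of $A \otimes \g$ is $[a \otimes x, b \otimes y] = ab \otimes [x,y]$.
Since $[\g,\g] = \g$, we have
\begin{equation}\label{eq:bracket}
[I \otimes \g, J \otimes \g] = IJ \otimes \g
\end{equation}
for any subspaces $I, J$ of $A$.
We write $\Ext^1(V,V')$ for the vector space of equivalence classes of exact sequences $0 \to V' \to E \to V \to 0$ of $A \otimes \g$-modules.

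For a maximal ideal $\m$ we have $A = \CC \oplus \m$, and we write $a_\m$ for the component of $a \in A$ in $\CC$.
The space $\Der(A, A/\m)$ consists of the linear forms $D$ on $A$ with $D(ab) = a_\m D(b) + b_\m D(a)$.
These are exactly the linear forms vanishing on $\CC \oplus \m^2$, so
\begin{equation}\label{eq:der}
\Der(A, A/\m) \simeq (\m/\m^2)^*.
\end{equation}

\subsection{Simple modules}
The evaluation module $V_\m(\lambda)$ is $V(\lambda)$ with $a \otimes x$ acting as $a_\m x$.
The next proposition is part of the classification in \cite{CFK}, which both \cite{K} and \cite{BDMN} quote.
It serves only to put $V$ and $V'$ in the form \eqref{eq:simple}.
To be self-contained we include a proof, based on a classical trace argument of Jacobson.

\begin{prop}\label{prop:simple}
Every simple $A \otimes \g$-module $V$ is isomorphic to a tensor product of modules $V_{\m_i}(\lambda_i)$ with distinct $\m_i$.
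\end{prop}
\begin{proof}
Let $\rho$ be the action and put $J = \{a \in A \mid \rho(a \otimes \g) = 0\}$.
This is an ideal by \eqref{eq:bracket}, and $A/J$ is finite-dimensional because it embeds in $\Hom_\CC(\g, \End V)$.

Suppose that $a^2 \in J$.
By \eqref{eq:bracket}, the space $C = \rho(Aa \otimes \g)$ consists of commuting operators and is spanned by the elements $z = [u,w]$ with $u \in C$ and $w \in \rho(1 \otimes \g)$.
Such a $z$ is nilpotent, since $z^k = [u, z^{k-1}w]$ has trace zero for all $k \geq 1$.
Hence the common kernel of $C$ is nonzero.
It is a submodule because $Aa \otimes \g$ is an ideal, so it equals $V$ and $a \in J$.

Thus $A/J$ is reduced, that is, $A/J \simeq \prod_{i=1}^r A/\m_i$ for distinct maximal ideals $\m_i$.
So $V$ is a simple module over $(A/J) \otimes \g \simeq \g^{\oplus r}$ and has the stated form.
\end{proof}

Since $V_\m(0)$ is trivial, we may insert such factors so that two given simple modules involve the same nonempty list of maximal ideals.
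This gives \eqref{eq:simple}.


\section{Extensions between simple modules}

\subsection{Truncation to first order}
Fix $V, V'$ as in \eqref{eq:simple}, and put $I = \m_1 \cdots \m_r$ and $N_i = \m_i/\m_i^2$.
The ideals $\m_i^2$ are pairwise comaximal, so the Chinese remainder theorem gives
\[A/I^2 \simeq \prod_{i=1}^r A/\m_i^2 = \prod_{i=1}^r (\CC \oplus N_i), \qquad N_i^2 = 0.\]
Tensoring with $\g$, we get a semidirect product
\begin{equation}\label{eq:split}
(A/I^2) \otimes \g \simeq \fs \ltimes \fa, \qquad \fs = \g^{\oplus r}, \quad \fa = \bigoplus_{i=1}^r N_i \otimes \g_i.
\end{equation}
Here $\fa$ is an abelian ideal, $\g_i$ is the adjoint module of the $i$-th summand of $\fs$, and the other summands act on $\g_i$ by zero.
The composite $A \otimes \g \to \fs \ltimes \fa \to \fs$ is evaluation at $\m_1, \ldots, \m_r$.
Hence $V$ and $V'$ are the $\fs$-modules $\bigotimes_i V(\lambda_i)$ and $\bigotimes_i V(\lambda'_i)$, with $\fa$ acting by zero.

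\subsection{A key lemma}

\begin{lem}\label{lem:key}
There is a linear isomorphism $\Ext^1(V,V') \simeq \Hom_\fs(\fa \otimes V, V')$.
\end{lem}
\begin{proof}
Let $0 \to V' \to E \xrightarrow{p} V \to 0$ be an extension.
Each element of $I \otimes \g$ maps $E$ into $V'$ and kills $V'$, so the product of any two of them kills $E$.
By \eqref{eq:bracket}, $I^2 \otimes \g$ kills $E$, and thus $E$ is a module over $\fs \ltimes \fa$.
Since $\fa$ kills $V$ and $V'$, we can define
\[\varphi_E \colon \fa \otimes V \to V', \qquad \varphi_E(n \otimes p(e)) = ne \quad (n \in \fa,\ e \in E).\]
This map depends only on the class of $E$.
It is $\fs$-linear because $s(ne) = [s,n]e + n(se)$ for $s \in \fs$.

Conversely, for $\varphi \in \Hom_\fs(\fa \otimes V, V')$ let $\fs \ltimes \fa$ act on $E_\varphi = V \oplus V'$ by
\begin{equation}\label{eq:action}
(s+n)(v,v') = (sv,\ sv' + \varphi(n \otimes v)).
\end{equation}
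This is a module structure: the brackets of $\fs$ with $\fa$ are respected because $\varphi$ is $\fs$-linear, and the product of two elements of $\fa$ acts by zero.
So $E_\varphi$ is an extension of $V$ by $V'$ over $A \otimes \g$, and $\varphi_{E_\varphi} = \varphi$.

For any extension $E$, Weyl's theorem provides an $\fs$-linear section $\sigma$ of $p$.
Then $n\sigma(v) = \varphi_E(n \otimes v)$, so $(v,v') \mapsto \sigma(v) + v'$ is an equivalence from $E_{\varphi_E}$ to $E$.
Thus the two constructions are mutually inverse.

Finally, \eqref{eq:action} also defines an extension $E_{\id}$ of $V$ by $\fa \otimes V$, and the map $\id_V \oplus \varphi$ exhibits $E_\varphi$ as its pushout along $\varphi$.
Hence the class of $E_\varphi$ is linear in $\varphi$.
\end{proof}

\subsection{Proof of the main theorem}
The following formula contains all cases of Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
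Let $S$ be the set of indices $i$ such that $\lambda_j = \lambda'_j$ for all $j \neq i$.
Then
\[\Ext^1(V,V') \simeq \bigoplus_{i \in S} \bigl(\Hom_\g(\g \otimes V(\lambda_i), V(\lambda'_i)) \otimes \Der(A, A/\m_i)\bigr).\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:key} and \eqref{eq:split},
\[\Ext^1(V,V') \simeq \bigoplus_{i=1}^r \Hom_\fs(\g_i \otimes V, V') \otimes N_i^*,\]
and $N_i^* \simeq \Der(A, A/\m_i)$ by \eqref{eq:der}.
By \eqref{eq:hom},
\[\Hom_\fs(\g_i \otimes V, V') \simeq \Hom_\g(\g \otimes V(\lambda_i), V(\lambda'_i)) \otimes \bigotimes_{j \neq i} \Hom_\g(V(\lambda_j), V(\lambda'_j)).\]
By Schur's lemma, the product over $j \neq i$ is $\CC$ if $i \in S$ and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
If $\lambda_i \neq \lambda'_i$ for two indices, then $S$ is empty.
This proves (i).
In (ii) we have $S = \{r\}$ if $\lambda_r \neq \lambda'_r$, and $S = \{1, \ldots, r\}$ otherwise.
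Theorem~\ref{thm:main} for the single point $\m_i$ identifies the $i$-th summand with $\Ext^1(V_{\m_i}(\lambda_i), V_{\m_i}(\lambda'_i))$.
This gives all the isomorphisms in (ii).
\end{proof}

\begin{rem}
The proof also writes down the extensions.
For an element $\psi \otimes D$ of the $i$-th summand and $v = v_1 \otimes \cdots \otimes v_r$, formula \eqref{eq:action} says that $X = a \otimes x$ acts by
\[X(v,v') = \bigl(Xv,\ Xv' + D(a)\, v_1 \otimes \cdots \otimes \psi(x \otimes v_i) \otimes \cdots \otimes v_r\bigr).\]
This is the corresponding extension at $\m_i$ tensored with the remaining factors of $V$.
So the first isomorphism in each case of Theorem~\ref{thm:intro}~(ii) is induced by tensoring, a fact which takes a separate argument in \cite{K}.
\end{rem}

\begin{rem}\label{rem:credit}
For $r=1$, the construction \eqref{eq:action} appears in \cite[Proposition~3.4]{CM} for loop algebras, and \cite[Proposition~3.1]{K} inverts it by splitting over $1 \otimes \g$.
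Splitting over $1 \otimes \g$ is also used in \cite[\S 3]{CG}.
The description of modules over a semidirect product by equivariant maps is standard; see for instance \cite[Lemma~1]{M}.
The statement of Lemma~\ref{lem:key} is known in cohomological form \cite[Proposition~2.6]{NS}.
The ideal $I \otimes \g$, its derived algebra $I^2 \otimes \g$ and the final step with \eqref{eq:hom} and Schur's lemma all occur in \cite[\S 4]{BDMN}.
What we add is the use of the explicit splitting \eqref{eq:split}, which makes the elementary argument for one point work for any number of points.
\end{rem}

\begin{rem}\label{rem:compare}
Put $M = \Hom_\CC(V,V')$.
The proofs in \cite{NS} and \cite{BDMN} identify $\Ext^1(V,V')$ with $H^1(A \otimes \g, M)$ and take from the Hochschild--Serre spectral sequence the exact sequence
\[H^1(\fs, M) \to H^1(A \otimes \g, M) \to H^1(I \otimes \g, M)^{\fs} \to H^2(\fs, M).\]
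The two outer terms vanish by the two Whitehead lemmas, and the third term is then computed.
Of these tools we keep only the first Whitehead lemma, in the form of Weyl's theorem.
That much is unavoidable, since Weyl's theorem is equivalent to the case $A = \CC$ of Theorem~\ref{thm:intro}.

The vanishing of $H^2(\fs, M)$ is not reproved in disguise, for our argument does not require it to be true.
Indeed, let $\g$ be any finite-dimensional Lie algebra with $[\g,\g] = \g$, and let $V, V'$ be any $\fs$-modules.
The proof of Lemma~\ref{lem:key} then identifies $\Hom_\fs(\fa \otimes V, V')$ with the space of classes that split over $\fs$.
Restriction to $\fs$ has pullback along $A \otimes \g \to \fs$ as a right inverse, so
\[\Ext^1(V,V') \simeq \Ext^1_\fs(V,V') \oplus \Hom_\fs(\fa \otimes V, V'),\]
whether or not $H^2(\fs, M)$ vanishes.
\end{rem}

\end{document}
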